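\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spread}{\textsc{Spread}}
\newcommand{\collect}{\textsc{Collect}}
\newcommand{\announce}{\textsc{Announce}}

\title{\bf A Simple Proof of Optimal Size Discovery\\
in Radio Networks with Short Labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{size discovery} problem, each node of a radio network is given
a short label and must then find out the number $n$ of nodes. Ga\'nczorz,
Jurdzi\'nski, Lewko and Pelc proved that this can be done deterministically,
without collision detection, in time $O(\log^2 n)$ with labels of length
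$O(\log\log\Delta)$, where $\Delta$ is the maximum degree.

We give a short, self-contained proof of their theorem. Every node is the
root of a thin caterpillar with one node for each bit of $n$. We write $n$
on a maximal family of such caterpillars that do not touch each other, read
each of them with a token, and broadcast once. This yields slightly better
bounds: time $O(\log n\log\Delta)$ and labels of length
$\log\log\Delta+O(1)$, computable in polynomial time. We also give brief
proofs of the other principal results of that paper: the $\Omega(\log^2 n)$
time bound for size discovery, and the bound $\Theta(\log\Delta)$ on the
length of labels for \emph{topology recognition}, with the same running time.

\medskip
\noindent{\bf keywords:} radio network, labeling scheme, size discovery,
topology recognition
\end{abstract}

\section{Introduction}

Many distributed algorithms must be told how large the network is, and some
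need a map of it. It is therefore natural to ask how little the nodes have
to be told in order to work out this information themselves. In \emph{size
discovery}, each node has to output the number of nodes of the network $G$.
In \emph{topology recognition}, each node $v$ has to output a graph with a
marked node that is isomorphic to $G$ with $v$ marked.

For radio networks, Ga\'nczorz, Jurdzi\'nski, Lewko and Pelc~\cite{GJLP}
determined the label length needed for both tasks. Their main theorem says
that size discovery is possible with optimal label length and in optimal
time at once. The purpose of this paper is to prove it more simply.

\subsection{The model}

The model is that of~\cite{GJLP}. A network is a simple connected undirected
graph $G=(V,E)$ with $n$ nodes, diameter $D$ and maximum degree $\Delta$.
All nodes start together and work in synchronous rounds. In a round, a node
either transmits a message, of any length, or listens. A listening node
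receives a message exactly when one of its neighbors transmits and the others
do not. There is no \emph{collision detection}: several transmitting
neighbors cannot be told from none.

Before the execution, an oracle that knows $G$ gives each node a binary
string, its \emph{label}. Labels may repeat. The \emph{length} of this
\emph{labeling scheme} is the length of its longest label. All nodes run one
deterministic algorithm, which does not depend on $G$, and initially a node
knows nothing but its label. \emph{Time} is measured in rounds.

Logarithms are binary, and $[i]=\{1,\dots,i\}$. We assume $n\ge3$, since the
two smaller networks can be given reserved labels. Throughout,
\[
\ell=\lfloor\log n\rfloor+1,\qquad k=\lfloor\log\Delta\rfloor+1,
\qquad\text{so that } n<2^{\ell}\text{ and }\Delta<2^{k}.
\]
Each message carries its type, so different kinds of messages are never
confused. We use the inequality $1-x\ge4^{-x}$, valid for $0\le x\le1/2$.

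\subsection{Our results}

The main theorem of~\cite{GJLP} (Theorem~3 in the arXiv version) gives size
discovery in time $O(\log^2n)$ with a labeling scheme of length
$O(\log\log\Delta)$. Our Theorem~\ref{t:main} gives time
$O(\log n\log\Delta)$ with length $\log\log\Delta+O(1)$, and so implies it.
Its whole proof is in Sections~\ref{s:prelim} and~\ref{ss:main}, and relies
on no outside result.

The proof in~\cite{GJLP} stores $n$ in the labels in one of three ways,
depending on the diameter and on the duration of a broadcast. For small
diameter, it uses either a low-degree subtree of the broadcast tree or the
neighborhood of a path in that tree. Reading the bits then requires an
acknowledged broadcast and an analysis of the levels of the tree. For large
diameter, it cuts the graph into stripes, finds conflict-free paths in them by
means of minimal covers, and runs two multi-source broadcasts. All three cases
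build on the broadcast theorem of Ellen and Gilbert~\cite{EG}.

We use one construction for all graphs. It rests on two observations.
\begin{enumerate}
\item From \emph{any} node, a heavy path of a BFS tree, with fewer than $k$
further children kept at each step, has enough nodes to hold the bits of
$n$. A token can read these bits with one transmitter per round and with no
preparation (Section~\ref{ss:caterpillar}).
\item As such a structure exists at every node, any maximal family of
non-touching ones comes within distance $O(\log n)$ of every node
(Section~\ref{ss:main}).
\end{enumerate}
A single broadcast then finishes the task. We prove the required broadcast
lemma in full, so no work is moved into a citation.

The rest of the paper is not needed for Theorem~\ref{t:main}; it covers the
other principal results of~\cite{GJLP}. Section~\ref{ss:lower} proves the
lower bounds for size discovery. It follows known arguments and is included
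for completeness. Section~\ref{s:toplower} shows in two paragraphs that
topology recognition needs $\Omega(\sqrt\Delta)$ distinct labels; the bound
stated in~\cite{GJLP} is $\Delta^{1/4}$. Section~\ref{s:topalg} derives from
Theorem~\ref{t:main} that labels of length $O(\log\Delta)$ suffice for this
task, in time $O(D\Delta+\min(\Delta^2,n))$.

\subsection{Related work}

Gorain and Pelc~\cite{GP} showed that $\Theta(\log\log\Delta)$ is the optimal
label length for size discovery with collision detection. Storing one bit in
each of about $\log\Delta$ numbered neighbors of a node is their device. The
plan of storing copies of $n$ across the network, collecting them in parallel
and broadcasting from many sources comes from~\cite{GJLP}. Our
Lemma~\ref{l:exists} is a one-path counterpart of the subtree lemma of that
paper, which recurses into the $k$ largest subtrees of each node. We know of
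no proof of the main theorem other than the one in~\cite{GJLP}.

Ellen, Gorain, Miller and Pelc~\cite{EGMP} showed how to broadcast with
constant-length labels, by letting private neighbors steer a minimal
dominating set. Ellen and Gilbert~\cite{EG} combined this with the random
transmissions of Bar-Yehuda, Goldreich and Itai~\cite{BGI} and obtained time
$O(D\log n+\log^2n)$ with non-constructive labels. The protocol in
Section~\ref{ss:broadcast} is theirs. We analyze it with a standard
exponential potential. Centralized schedules of that length were constructed
in polynomial time by Kowalski and Pelc~\cite{KP}.

Later, Ga\'nczorz, Jurdzi\'nski and Pelc~\cite{GJP} reduced the broadcast time
to $O(D+\log^2n)$ and gave a fast gossiping algorithm. It uses the size
discovery algorithm of~\cite{GJLP} to make $D$ known, an idea we borrow in
Section~\ref{s:topalg}. Gathering with short labels is studied in~\cite{GJ}.

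\section{Preliminaries}\label{s:prelim}

We need two tools: one to spread a message that some nodes already know, and
one to read a message out of the labels.

\subsection{Multi-source broadcast}\label{ss:broadcast}

\begin{lemma}\label{l:spread}
There is an algorithm \spread{} with the following property. Let every node
of $G$ be within distance $R$ of a set $S\subseteq V$. Then there are labels
of constant length such that, if the nodes of $S$ know a message $M$ and
start \spread{} in the same round $t\equiv1\pmod3$, then within
$48k(R+\ell)$ rounds all nodes know $M$ and transmissions cease. The other
nodes need not know $t$.
\end{lemma}

\begin{proof}
The oracle plans the execution in \emph{blocks} of three rounds. Let $I$ be
the set of nodes that know $M$ when a block begins; initially $I=S$. The
\emph{frontier} of $I$ consists of the nodes outside $I$ with a neighbor in
$I$. The oracle maintains a set $A\subseteq I$ of \emph{active} nodes that is
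inclusion-minimal subject to every frontier node having a neighbor in $A$.
By minimality, each $a\in A$ has a \emph{witness}: a frontier node whose only
neighbor in $A$ is $a$. The oracle fixes one witness for each $a$, and a
subset $X\subseteq A$ specified below. The three rounds are as follows.
\begin{enumerate}
\item The nodes of $A$ transmit $M$.
\item The witness of each $a\in A$ transmits two bits, saying whether
$a\in X$ and whether $a$ is active in the next block.
\item The nodes of $X$ transmit $M$.
\end{enumerate}
Let $I'$ be the new set of informed nodes; it is determined by $I$, $A$ and
$X$. A node in the frontier of $I'$ has a neighbor in $I'\setminus I$, or else
it was in the frontier of $I$ and has a neighbor in $A$. So the oracle can,
and does, choose the next active set inside $A\cup(I'\setminus I)$.

\emph{Labels.} The label of a node says whether it is active in the first
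block that it begins informed. The label of a witness also marks it as such
and holds its two bits. A witness receives $M$ for the first time in round~1
of its block. Hence it knows when to reply, and it is a witness only once.
Each $a\in A$ hears the reply of its witness, because no other witness of this
block is adjacent to $a$. By induction, every node knows in time whether it
is in $A$ and whether it is in $X$, so the execution follows the plan.

\emph{Choice of $X$.} Pick $j\in[k]$ uniformly, and put each node of $A$ into
$X$ independently with probability $p=2^{-j}$. Consider a frontier node with
$d\in[\Delta]$ neighbors in $A$. With probability $1/k$ we have
$1/2\le dp<1$, and then exactly one of these neighbors is in $X$ with
probability $dp(1-p)^{d-1}\ge dp\,4^{-dp}\ge1/8$. So each frontier node
becomes informed with probability at least $1/(8k)$. Put
\[
\Phi(I)=\sum_{v\notin I}2^{\dist(v,I)} .
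\]
For $v\notin I$, let $f(v)$ be the frontier node on some shortest path from
$v$ to $I$. No term of $\Phi$ ever grows, and the term of $v$ is at least
halved if $f(v)$ becomes informed. Thus the expectation of $\Phi(I')$ is at
most $(1-\frac1{16k})\Phi(I)$, and the oracle fixes an $X$ that meets this
bound. Initially $\Phi<2^{R+\ell}$, so after $16k(R+\ell)$ blocks $\Phi<1$.
Then $I=V$ and $A=\emptyset$.
\end{proof}

\subsection{Encoding a message in a caterpillar}\label{ss:caterpillar}

\begin{definition}[Caterpillar]
A \emph{caterpillar} in $G$ consists of a path $v_0,\dots,v_h$, called its
\emph{spine}, and, for each $v_i$, fewer than $k$ neighbors of $v_i$ outside
the spine, called the \emph{legs} of $v_i$. We require that, in $G$, the node
$v_i$ is at distance $i$ from $v_0$ and its legs are at distance $i+1$ from
$v_0$. We call $v_0$ the \emph{root} and $v_h$ the \emph{head}. The nodes are
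ordered as follows: $v_0$, the legs of $v_0$, $v_1$, the legs of $v_1$, and
so on.
\end{definition}

\begin{lemma}\label{l:exists}
Every node of $G$ is the root of a caterpillar with exactly $\ell$ nodes.
\end{lemma}

\begin{proof}
Take a BFS tree rooted at the given node $v_0$. Walk down from $v_0$ to a
leaf, always moving from $v_i$ to a child $v_{i+1}$ with a largest subtree.
Let $v_i$ have $d_i$ children and a subtree of $s_i$ nodes. Keep
$c_i=\min(d_i,k)$ of these children: $v_{i+1}$, and $c_i-1$ others as legs.
Since $d_i+1\le2^{d_i}$ and $d_i+1\le2^k$,
\[
s_i\le1+d_is_{i+1}\le(d_i+1)s_{i+1}\le2^{c_i}s_{i+1}.
\]
Hence $n=s_0\le2^{\sum c_i}$, and the caterpillar has
$1+\sum c_i\ge1+\log n\ge\ell$ nodes. Its first $\ell$ nodes also form a
caterpillar.
\end{proof}

To \emph{write} an $\ell$-bit string $M$ on an $\ell$-node caterpillar, give
the bits of $M$ to its nodes in order. Besides its bit, each node gets flags
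saying whether it is a leg, a spine node, the root or the head, and a
\emph{number} smaller than $k$. The number of a spine node is the number of
its legs, and these legs are numbered $1,2,\dots$ in order.

Procedure \collect{} reads $M$ with a token that carries a string. Initially
the root holds the token, and the string is empty.
\begin{itemize}
\item A spine node with number $c$ that gets the token appends its own bit
and transmits a \emph{call}. It then listens for $c$ rounds and appends the
bits it hears. Finally, unless it is the head, it transmits the token.
\item A leg with number $j$ transmits its bit $j$ rounds after the first call
it hears.
\item A spine node other than the root takes the token when it first hears
it. No node takes it twice.
\end{itemize}

\begin{lemma}\label{l:collect}
Let $M$ be written on a caterpillar, and let all outside neighbors of the
caterpillar be silent. Then \collect{} ends within $2\ell$ rounds, with the
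head knowing $M$.
\end{lemma}

\begin{proof}
The node $v_{i+1}$ and the legs of $v_i$ are at distance $i+1$ from the root.
So they are adjacent to none of $v_0,\dots,v_{i-1}$, while they are adjacent to
$v_i$. By induction on $i$, the call of $v_i$ is therefore answered exactly by
its own legs, one per round and in order, and its token is taken exactly by
$v_{i+1}$. In each round one node of the caterpillar transmits, so there are
no collisions. No node transmits more than twice.
\end{proof}

\section{The Size Discovery Problem}\label{s:size}

Section~\ref{ss:main} combines the two tools and proves the main theorem.
Section~\ref{ss:lower} contains the matching lower bounds.

\subsection{Labeling scheme and algorithm}\label{ss:main}

Let $M$ be any $\ell$-bit string. For size discovery, it is the binary
representation of $n$. Two caterpillars \emph{touch} if they share a node or
an edge of $G$ joins them.

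\paragraph{Labeling scheme.}
Using Lemma~\ref{l:exists}, fix an $\ell$-node caterpillar $C_v$ rooted at
each node $v$. Choose a maximal family of these in which no two touch, and let
$S$ be the set of their heads. Write $M$ on each chosen caterpillar, and flag
all other nodes as unused. Add the labels of Lemma~\ref{l:spread} for the
set $S$.

\paragraph{Algorithm \announce.}
The chosen caterpillars run \collect{} from round~1, while the unused nodes
stay silent. Each head, having read a string $M$, starts \spread{} with this
message in round $3|M|+1$.

\begin{theorem}\label{t:main}
Algorithm \announce{} makes $M$ known to all nodes within $147k\ell$ rounds,
using a labeling scheme of length $\log\log\Delta+O(1)$. In particular, it
solves size discovery in time $O(\log n\log\Delta)$, which is $O(\log^2n)$.
\end{theorem}

\begin{proof}
A label consists of a fixed number of bits followed by one number that is at
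most $\log\Delta$. This gives the length.

The chosen caterpillars do not touch, so Lemma~\ref{l:collect} applies to each
of them. Hence all heads learn $M$ by round $2\ell$ and start \spread{}
together in round $3\ell+1$. By maximality, each $C_v$ touches a chosen
caterpillar, possibly itself. The two together induce a connected subgraph
with at most $2\ell$ nodes, which contains both $v$ and a node of $S$. So
Lemma~\ref{l:spread} applies with $R=2\ell$, and the time is at most
$3\ell+144k\ell\le147k\ell$.
\end{proof}

\noindent\textit{Remark.} The labels can be computed in polynomial time. The
only step that is not greedy is the choice of $X$ in Lemma~\ref{l:spread}.
There it suffices to make the sum of $2^{\dist(v,I)}$, over those $v$ for which
$f(v)$ has exactly one neighbor in $X$, at least $\Phi(I)/(8k)$. For each $j$,
the expectation of this sum is easy to compute, also after the membership of
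some nodes in $X$ has been decided. So the method of conditional expectations
applies.

\subsection{Lower bounds for size discovery}\label{ss:lower}

The bound $\Omega(\log\log\Delta)$ on the length of labels is due to Gorain and
Pelc~\cite{GP}. Stars already show that the length in Theorem~\ref{t:main} is
optimal up to an additive constant.

\begin{fact}\label{f:stars}
Size discovery in graphs of maximum degree at most $\Delta$ requires a labeling
scheme of length $\log\log\Delta-O(1)$.
\end{fact}

\begin{proof}
Suppose that $q$ labels are used in total on the stars with $2,\dots,\Delta$
leaves. Leaves with equal labels always act alike, so two of them affect the
center as any larger number would. The output of the center thus depends only
on its own label and on whether each label occurs on zero, one or several
leaves. Hence $q3^q\ge\Delta-1$, and $q=\Omega(\log\Delta)$.
\end{proof}

The time bound is deduced in~\cite{GJLP} from a result of Alon, Bar-Noy, Linial
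and Peleg~\cite{ABLP}. We prove that result along the lines of~\cite{ABLP}. We
use Harris's inequality~\cite{Harris}: for independent random bits, the
probability that several increasing events all occur is at least the product of
their probabilities.

\begin{lemma}[\cite{ABLP}]\label{l:ablp}
Let $m$ be large, $J=\lfloor\frac12\log m\rfloor$ and
$t=\lfloor J^2/9\rfloor$. There is a family $\mathcal F$ of at most $m^3$
nonempty subsets of $[m]$ such that, for all
$T_1,\dots,T_{t-1}\subseteq[m]$, some $F\in\mathcal F$ satisfies
$|F\cap T_i|\ne1$ for every $i$.
\end{lemma}

\begin{proof}
Fix $T_1,\dots,T_{t-1}$, and call a nonempty set $F$ with the stated property
\emph{good}. Add $[m]$ as a $t$th set. Reorder the $t$ sets greedily, so that
each $T_i$ minimizes $a_i=|T_i\setminus(T_1\cup\dots\cup T_{i-1})|$ among the
remaining sets, and put $b_i=\max(a_1,\dots,a_i)$. Let $g(x)=x$ for
$0\le x\le4$ and $g(x)=2/x$ for $x>4$. Summing two geometric series gives
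$\sum_jg(2^{-j}b)\le9$ for every $b\ge0$. So for some $j\in[J]$, the value
$p=2^{-j}$ satisfies $\sum_ig(pb_i)\le9t/J\le J$.

Call $T_i$ \emph{small} if $pb_i\le4$, and \emph{large} otherwise. The small
sets come first, and their union $Z$ has size at most
$\sum_{\text{small}}b_i\le4t\sqrt m<m$. Thus $[m]$ is large. Every large $T_i$
satisfies $|T_i\setminus Z|\ge b_i$: we have $b_i=a_{i'}$ for a large $T_{i'}$
with $i'\le i$, and $T_i$ was a candidate at step $i'$.

Let $F$ contain each element of $[m]$ independently with probability $p$. It
avoids $Z$ with probability
$(1-p)^{|Z|}\ge\prod_{\text{small}}4^{-g(pb_i)}$. For a large $T_i$, the number
$|F\cap(T_i\setminus Z)|$ has mean $\mu\ge pb_i>4$ and variance at most $\mu$.
By Chebyshev's inequality, it is at least $2$ with probability at least
$1-\mu/(\mu-1)^2\ge1-2/\mu\ge4^{-g(pb_i)}$. These events are increasing and do
not depend on $F\cap Z$. By Harris's inequality, $F$ is good with probability
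at least $4^{-J}\ge1/m$.

Now draw $m^3$ such sets independently, each with its own uniformly random
$j\in[J]$. None is good with probability at most $e^{-m^2/J}$. There are at
most $2^{mt}$ sequences $T_1,\dots,T_{t-1}$, and $2^{mt}e^{-m^2/J}<1$. So some
outcome contains a good set for every sequence. Discard its empty sets.
\end{proof}

\begin{theorem}\label{t:time}
A size discovery algorithm that uses labels of length at most $\log n-2$ on all
graphs with at most $n$ nodes takes time $\Omega(\log^2n)$ on one of them.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{l:ablp} with $m=\lfloor(n/4)^{1/3}\rfloor$. Take the elements
of $[m]$ and of $\mathcal F$ as nodes, join each $F\in\mathcal F$ to its
elements, and add a hub adjacent to all of $[m]$. Attaching leaves to the hub
gives a connected graph of each size between $n/2$ and $n$. Suppose that the
algorithm takes at most $t-1$ rounds on all these graphs. In each of them, let
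$T_i$ be the set of nodes of $[m]$ that transmit in round $i$. By the lemma,
some node of $\mathcal F$ never receives a message, so its output depends only
on its label. But there are at least $n/2$ sizes and fewer than $n/2$ labels.
\end{proof}

\begin{corollary}
Algorithm \announce{} uses labels of optimal length, and its time, as a function
of $n$, is asymptotically optimal among algorithms with labels of length
$O(\log\log\Delta)$.
\end{corollary}

\section{Lower Bound on Labels for Topology Recognition}\label{s:toplower}

As in~\cite{GJLP}, we completely join many copies of a graph with many
different degrees. That paper follows the copies through the execution and
counts the rounds in which they depart from a common history. We instead
find, from the labels alone, copies none of whose nodes is ever heard in any
of these copies.

\begin{theorem}\label{t:toplower}
Let $q\ge1$ and $(2q+1)(q+2)<\Delta<n$. There is a graph with $n$ nodes and
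maximum degree $\Delta$ on which topology recognition requires more than $q$
distinct labels, even with collision detection.
\end{theorem}

\begin{proof}
Let $H$ be the graph on $[q+2]$ in which distinct $i,j$ are adjacent when
$i+j>q+2$. The degree of $i$ is $i$ if $2i\le q+2$, and $i-1$ otherwise, so $H$
has $q+1$ different degrees. Take $2q+1$ copies of $H$ and join all pairs of
nodes from different copies. Add a hub adjacent to all these nodes and to
enough new leaves to make its degree $\Delta$. Extend one leaf to a path, so
that there are $n$ nodes. Suppose that at most $q$ labels are used. As long as
some label occurs in exactly one or two of the remaining copies, discard the
copies in which it occurs. Each label causes this at most once, so some copy
survives. Let $W$ be the set of nodes in the surviving copies. Every label that
occurs in $W$ occurs in at least three of them.

We claim that nodes of $W$ with equal labels always have equal communication
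histories. Assume this before some round; then such nodes act alike in it. If a
node of $W$ transmits, then nodes in three copies transmit, and every listener
in $W$ perceives a collision. Otherwise all nodes of $W$ perceive the same
thing, because they have the same neighbors outside $W$. The claim follows by
induction. A surviving copy contains two nodes with equal labels and different
degrees. They produce the same output, and it cannot be correct for both.
\end{proof}

Taking the largest admissible $q$, which is $\Theta(\sqrt\Delta)$, we obtain the
following.

\begin{corollary}
For all $2\le\Delta<n$, topology recognition on some graph with $n$ nodes and
maximum degree $\Delta$ requires a labeling scheme of length
$\frac12\log\Delta-O(1)$.
\end{corollary}

\section{Topology Recognition: Labeling and Algorithm}\label{s:topalg}

We keep the outline of the algorithm in~\cite{GJLP}: name the nodes, exchange
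names, gather the edges and broadcast them. Theorem~\ref{t:main} takes the place
of the acknowledged broadcast, and Lemma~\ref{l:spread} and a greedy coloring
take the place of the specially built BFS tree.

\paragraph{Labeling scheme.}
Fix a root $r$ and any BFS tree from $r$. Greedily give the nodes
\emph{colors} from $[K]$, where $K=\min(n,\Delta^2+1)$, so that nodes at
distance one or two have different colors. Next, draw an arc from each $v\ne r$
to its parent and to all other neighbors of its parent. Out-degrees are at most
$\Delta$, so every subgraph of this auxiliary graph has a node incident to at
most $2\Delta$ arcs. Hence we can greedily give the nodes \emph{slots} from
$[2\Delta+1]$ so that the ends of each arc have different slots.

The label of a node holds $\Delta$, $K$, its color, its slot and a root flag. It
also holds its label for \spread{} with $S=\{r\}$, and its label for
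\announce{} with $M$ equal to $D$ written on $\ell$ bits.

\paragraph{Algorithm.} There are five stages.
\begin{description}
\item[Stage 1] ($147k\ell$ rounds). Run \announce. Each node learns $D$ and
$\ell=|M|$, and so can compute the lengths of all stages. These are rounded up
to multiples of three.
\item[Stage 2] ($48k(D+\ell)$ rounds). Run \spread{} from $r$, with each node
sending its \emph{name} in place of the message. The name of $r$ is the empty
sequence. The name of any other node is the first name it hears, followed by its
own color.
\item[Stage 3] ($K$ rounds). In round $i$, the nodes of color $i$ transmit their
names. Each node records its edges as pairs of names.
\item[Stage 4] ($D$ phases of $2\Delta+1$ rounds). In round $i$ of each phase,
every node $v\ne r$ with slot $i$ transmits all edges it knows.
\item[Stage 5] ($48k(D+\ell)$ rounds). Using \spread, the root sends all edges it
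knows to all nodes. Each node outputs this graph with its own name marked.
\end{description}

\begin{theorem}\label{t:topalg}
This algorithm solves topology recognition in time
$O(D\Delta+\min(\Delta^2,n))$, with a labeling scheme of length $O(\log\Delta)$.
\end{theorem}

\begin{proof}
A label has a constant number of fields, each of $O(\log\Delta)$ bits. The name
of $v$ lists the colors along a walk from $r$ to $v$. The neighbors of any node
have different colors, so the name determines the walk, and names are distinct.
By the choice of colors, each node hears all its neighbors in Stage~3. By the
choice of slots, each node hears all its children in every phase of Stage~4. So
the root learns all edges, and the outputs are correct.

Finally, $n\le(\Delta+1)^D\le2^{kD}$, and so $\ell\le kD+1$. Stages 1, 2 and 5
therefore take $O(k^2D)=O(D\Delta)$ rounds, and Stages 3 and 4 take
$O(K+D\Delta)$ rounds.
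\end{proof}

\section{Conclusion}

Optimal size discovery needs only a maximal family of non-touching caterpillars
and one broadcast. The resulting time $O(\log n\log\Delta)$ is optimal as a
function of $n$ alone. We do not know the optimal time as a function of both $n$
and $\Delta$, for labels of length $O(\log\log\Delta)$. Collecting takes just
$O(\log n)$ rounds, so a faster broadcast over distance $O(\log n)$ in graphs of
small degree would directly improve our bound.

\end{document}
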